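\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\EE{\mathcal{E}}
\newcommand\HH{\mathbf{H}}
\newcommand\VV{\mathbb{V}}
\newcommand\CC{\mathfrak{C}}
\newcommand\mm{\mathfrak{m}}
\newcommand\one{\mathbf{1}}
\newcommand\GL{\mathrm{GL}}
\newcommand\St{\mathrm{St}}
\newcommand\Sym{\mathrm{Sym}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

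\title[Non-semisimple reductions of crystalline representations]{Non-semisimple reductions of two-dimensional crystalline representations in all weights and slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, weight $k$ and positive slope, we list the reductions modulo $p$ of all Galois stable lattices in the crystalline representation $V_{k,a}$, in terms of its semisimplified reduction and one explicit determinant. This decides in all cases whether the reduction is peu or tr\`es ramifi\'ee, and gives its Kummer class. For $p=2$ the Kummer classes that occur form a plane conic, and the determinant is its equation. A variant of the determinant gives the semisimplified reduction at $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, $G_p$ the absolute Galois group of $\Q_p$, and $v$ the valuation of $\bar\Q_p$ with $v(p)=1$. For $k\geq2$ and $v(a)>0$, write $V_{k,a}$ for the irreducible two-dimensional crystalline representation of $G_p$ with Hodge--Tate weights $0,k-1$ and Frobenius polynomial $X^2-aX+p^{k-1}$. By a \emph{reduction} of $V_{k,a}$ we mean $L\otimes\bar\F_p$, where $L$ is a stable $\bar\Z_p$-lattice. All reductions have the same semisimplification $\bar V^{ss}_{k,a}$.

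Starting with Breuil \cite{Br}, the local Langlands correspondence has been used to compute $\bar V_{k,a}^{ss}$ one range of slopes at a time; see for instance \cite{BG,BGR,BGV,GM}, and \cite{Ro} for an algorithm. Bhattacharya and Venugopal \cite{BV} recently treated $p=2$ and slopes in $(0,1]$.

Much less is known about the reductions themselves. Bhattacharya, Ghate and Rozensztajn \cite{BGR} raised two questions about them. Let $\omega$ be the mod $p$ cyclotomic character.
\begin{itemize}
\item If $\bar V^{ss}_{k,a}$ is a twist of $\omega\oplus1$, is the non-split reduction peu or tr\`es ramifi\'ee in the sense of Serre \cite{Se}?
\item If $\bar V^{ss}_{k,a}$ is a twist of $1\oplus1$, are the non-split reductions ramified?
\end{itemize}
For slope $1$ and $p\geq5$, they settled most cases of the first question, and the second for the standard lattice. We answer both questions for all primes, weights and slopes. When $p=2$ the two questions coincide, and the space of extensions has dimension three.

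We need some notation. By Kummer theory,
\[
\HH:=H^1(G_p,\bar\F_p(\omega))=\Q_p^\times\otimes\bar\F_p .
\]
This space has dimension $d=2$ for odd $p$ and $d=3$ for $p=2$. Let $[q]$ be the class of $q\in\Q_p^\times$. For $0\neq b\in\HH$, let $\bar\rho_b$ be the extension of $1$ by $\omega$ with class $b$. It is peu ramifi\'ee if $b\in\Z_p^\times\otimes\bar\F_p$, and tr\`es ramifi\'ee otherwise. Fix the following data.
\[
\begin{array}{c|c|c|c}
 & (q_0,\dots,q_{d-1}) & \kappa & (u,w)\\ \hline
p\text{ odd} & (p,\ p+p^2) & 4(1-5p) & (X+Y,\ X-Y)\\
p=2 & (2,\,-2,\,10) & 1 & (X+\zeta_3Y,\ X+\zeta_3^2Y)
\end{array}
\]
Throughout, $t=(t_0,\dots,t_{d-1})$ is subject to $\sum t_j=1$. The classes
\[
\beta(t):=\sum_j t_j[\kappa q_j]
\]
represent each tr\`es ramifi\'ee extension exactly once.

Let $r=k-2$, and let $m$ be an integer with $2m\equiv r\bmod (p-1)$; take $m=0$ if $p=2$. Let $W$ be the space of homogeneous polynomials of degree $r$ in $X,Y$. Then $W=\bigoplus_{i\bmod p+1}W_i$, where
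\[
W_i:=\Big\langle u^{r-l}w^l\ :\ l\equiv i+m-\tfrac{r-2m}{p-1}\bmod (p+1)\Big\rangle .
\]
Let $e_i:W\to W_i$ be the projections. Let $H_t$ be the operator multiplying $X^nY^{r-n}$ by $\sum_jt_jq_j^n$, and put
\begin{equation}\label{defD}
D(t)=D_{k,a}(t):=\det(H_t)\cdot\det\Big(a^2-(p+1)^2p^r\,e_1H_te_2H_t^{-1}\ \Big|\ W_1\Big).
\end{equation}
We shall see that this is a polynomial in $t_1,\dots,t_{d-1}$. If $F$ is a non-zero polynomial over $\bar\Q_p$, we divide it by a coefficient of least valuation and call the reduction $\bar F$. Our main result is the following.

\begin{theorem}\label{ThmA}
Let $p$ be any prime, $k\geq2$ and $v(a)>0$. Suppose that $\bar V^{ss}_{k,a}\cong\chi\omega\oplus\chi$, where $\chi=\omega^m$ on inertia.
\begin{enumerate}
\item We have $D\neq0$, and $\bar D(t)=Q(\beta(t))$ for a unique homogeneous form $Q$ on $\HH$ of degree $d-1$.
\item For $0\neq b\in\HH$, the representation $\bar\rho_b\otimes\chi$ is a reduction of $V_{k,a}$ if and only if $Q(b)=0$.
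\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
(a) Let $p$ be odd, with hypotheses as above, and write $\bar D=c_0t_0+c_1t_1$. The non-split reduction with quotient $\chi$ has class $c_1[\kappa q_0]-c_0[\kappa q_1]$. It is peu ramifi\'ee if and only if $\bar D$ is constant.

(b) Let $p=2$, and let $k\geq2$ and $v(a)>0$ be arbitrary. Then $V_{k,a}$ has a tr\`es ramifi\'ee reduction if and only if $\bar D$ is not constant.
\end{cor}

In the remaining cases there is no constraint.

\begin{theorem}\label{ThmB}
If $\bar V^{ss}_{k,a}\cong\chi_1\oplus\chi_2$, then $\chi_1\oplus\chi_2$ is a reduction of $V_{k,a}$. If moreover $\chi_1\chi_2^{-1}\neq\omega$, then so is every extension of $\chi_2$ by $\chi_1$.
\end{theorem}

Theorem \ref{ThmB} is elementary, and for $\chi_1\neq\chi_2$ it is Ribet's lemma \cite{Ri}. Together the two theorems list all reductions of $V_{k,a}$ once $\bar V^{ss}_{k,a}$ is given. We do not compute $\bar V^{ss}_{k,a}$ for odd $p$. For $p=2$ it is a by-product of the method. Let $s,s'$ be the operators $f(X,Y)\mapsto f(2X,Y)$ and $f(X,Y)\mapsto f(X,2Y)$, put $s_{ij}=e_ise_j$ and $s'_{ij}=e_is'e_j$, and define
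\[
S(z):=\det\left(a^2-9\begin{pmatrix}zs_{00}&s_{01}\\(z-1)s_{10}&s_{11}\end{pmatrix}\begin{pmatrix}s'_{00}&-s'_{01}\\(1-z)s'_{10}&zs'_{11}\end{pmatrix}\ \middle|\ W_0\oplus W_1\right).
\]
Let $\mu_\lambda$ be the unramified character sending geometric Frobenius to $\lambda$.

\begin{prop}\label{PropC}
Let $p=2$, $k\geq2$ and $v(a)>0$. Then $S\neq0$. The set of roots of $\bar S$ is $\{0\}$ if $\bar V^{ss}_{k,a}\cong\ind(\omega_2)$, and it is $\{\lambda^2,\lambda^{-2}\}$ if $\bar V^{ss}_{k,a}\cong\mu_\lambda\oplus\mu_{\lambda^{-1}}$.
\end{prop}

Here is an outline of the proof of Theorem \ref{ThmA}. We never construct a lattice with a prescribed reduction. Instead we count the homomorphisms from a lattice $\Theta$ on the automorphic side to a family of test representations $M_t$, in two ways. A presentation of $\Theta$ on the Bruhat--Tits tree shows that the count is measured by $v(D(t))$, up to an unknown constant that does not depend on $t$. The structure of the block of the trivial representation shows that it is also measured by the determinant, on $V_{k,a}$ or on a line in it, of an element $x_t$ coming from the group algebra of $G_p$. For $p=2$ this element lies in the commutator ideal, which explains the conic. The leading term of $x_t$ is independent of $k$ and $a$. We identify it with $\beta(t)$ by looking at ordinary representations of weight $p+1$, and also of weight $4$ when $p=2$.

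Several ingredients are borrowed. For $p\geq5$, Colmez \cite{Co} related Kummer classes to extensions of the trivial representation by the Steinberg representation, and \cite{BGR} rests on that relation. Gluing injective representations along an Iwahori subgroup is a technique of Pa\v{s}k\=unas, see \cite{BP}. Modules of this kind serve as spaces of automorphic forms in the work of Liu, Truong, Xiao and Zhao on slopes \cite{LTXZ}. The presentation of lattices is due to Vign\'eras \cite{Vi}. Our conic is a form of the classical ternary quadratic form of a quaternion order \cite[Ch.~22]{Vo}. For other results on lattices with equal residual characters, see \cite{OW}.

\section{Background}

We view characters of $G_p$ as characters of $\Q_p^\times$, so that the cyclotomic character is $\epsilon(x)=x|x|$. Fix a finite extension $E_0$ of $\Q_{p^2}$ over which $V_{k,a}$ is defined, with a uniformiser $\varpi$ satisfying $v(\varpi)\leq1/2$. Let $E$ be a finite extension of $E_0$, which we enlarge as needed, with integers $\OO$ and residue field $\F$. Put $A=\OO/\varpi$. Note that $\varpi$ need not be a uniformiser of $E$.

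\subsection{Hecke operators and the local Langlands correspondence}
Let $G=\GL_2(\Q_p)$ and $K=\GL_2(\Z_p)$. Let $Z$ be the centre, and $B$ the upper triangular subgroup, with unipotent radical $N$. Matrices act on $W$ by $(gf)(X,Y)=f((X,Y)g)$. In forming $\ind_{KZ}^GW$ we let $p\in Z$ act trivially. The Hecke operator is
\[
T[g,f]=\sum_\gamma[g\gamma,(p\gamma^{-1})f],
\]
where $\gamma$ runs over $K\diag(p,1)K/K$. Put
\[
\Pi_{k,a}=\frac{\ind_{KZ}^GW}{T-a},\qquad
\pi(n,\lambda,\eta)=\frac{\ind_{KZ}^G\Sym^n\F^2}{T-\lambda}\otimes\eta\circ\det .
\]
The representation $\pi(0,1,1)$ is an extension of the trivial representation $\one$ by the Steinberg representation $\St$. A \emph{lattice} in $\Pi_{k,a}$ is a $G$-stable $\OO$-submodule which spans it and contains no $E$-line. We use the following two facts.

\begin{enumerate}
\item[(L1)] Let $v(a)>0$. Then $\Pi_{k,a}$ has a lattice. If $\Theta$ is a lattice, finitely generated over $\OO[G]$, then $\bar\Theta=\Theta\otimes\F$ has finite length, and Colmez's functor takes the completion of $\Theta$ to a lattice in $V_{k,a}$. Moreover $\bar\Theta^{ss}$ corresponds to $\bar V_{k,a}^{ss}$ under the rules
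\begin{align*}
\ind(\omega_2^{n+1})\otimes\eta&\leftrightarrow\pi(n,0,\eta),\\
(\mu_\lambda\omega^{n+1}\oplus\mu_{\lambda^{-1}})\otimes\eta&\leftrightarrow\pi(n,\lambda,\eta)^{ss}\oplus\pi(n',\lambda^{-1},\omega^{n+1}\eta)^{ss},
\end{align*}
where $0\leq n'\leq p-2$ and $n'\equiv p-3-n\bmod(p-1)$. See \cite{BB,Be,Co}, and Remark \ref{exceptional} for the case $a^2=4p^{k-1}$.
\item[(L2)] Let $r\geq1$ and $a=\alpha+p^{r+1}/\alpha$ with $\alpha$ a unit. Then $\Pi_{k,a}$ has a lattice, and its completion for a finitely generated lattice is the continuous induction $\Ind_B^G(\mu_{\alpha^{-1}}\otimes\mu_\alpha\epsilon^r)$. See \cite[\S2.2]{BE}.
\end{enumerate}

In the situation of Theorem \ref{ThmA} we have $\chi=\mu_{\pm1}\omega^m$. From now on we twist $V_{k,a}$, $\Pi_{k,a}$ and the $K$-action on $W$ by the inverse of the Teichm\"uller lift of $\chi$, without changing notation. Then $\bar V_{k,a}^{ss}=\omega\oplus1$, and the central character takes values in $1+p\Z_p$.

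\subsection{The block of the trivial representation}\label{block}
Fix a character $\zeta:Z\to1+p\Z_p$. Let $\pi'$ be the infinite-dimensional constituent of $\Ind_B^G(\omega\otimes\omega^{-1})$. It is $\St$ if $p=2$, $\St\otimes\omega$ if $p=3$, and $\pi(p-3,1,\omega)$ if $p\geq5$. Among smooth, locally finite, $p$-power torsion representations of $G$ with central character $\zeta$, let $\CC$ be the block of $\one$. Its irreducible objects are $\one$, $\St$, $\pi'$, and also $\omega\circ\det$ if $p=3$; see \cite[\S4]{PT}.

Let $J_\pi$ be the injective envelope of $\pi$ in $\CC$. Put $J=J_\St$ if $p=2$ and $J=J_\St\oplus J_{\pi'}$ otherwise, and let $\EE=\End_G(J)$. We construct these objects over $\Z_p$ and extend scalars to $\OO$; this preserves injective envelopes. We use two more facts.

\begin{enumerate}
\item[(B1)] The ring $\EE$ is noetherian. There is a continuous \emph{surjection} $\OO[[G_p]]\to\EE$, defined over $\Z_p$, such that $\Hom_G(-,J)$ is the dual Colmez functor $\check{\mathbf V}$ on objects of finite length \cite[\S1, \S4]{PT}. Here $\check{\mathbf V}$ is the dual of Colmez's functor twisted by $\zeta\epsilon$. It sends $\Ind_B^G(\chi_1\otimes\chi_2\epsilon^{-1})$ to $\chi_1$.
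\item[(B2)] The functor $\Ind=\Ind_B^G$ has the left adjoint $\pi\mapsto\pi_N$ and a right adjoint $\Ord$. We have $(\Ind U)_N=\Ord\Ind U=U$. The functor $\Ord$ kills characters, and sends $\St$ and $\pi'$ to $1\otimes1$ and $\omega\otimes\omega^{-1}$. It extends to a $\delta$-functor with $H^1\!\Ord\pi=(\pi_N)^\dagger$. Here $\dagger$ is the Weyl conjugation followed by the twist for which
$(\chi_1\otimes\chi_2\epsilon^{-1})^\dagger=\chi_2\otimes\chi_1\epsilon^{-1}$.
See \cite{Em}. Injective objects of $\CC$ are injective over $N\cap K$ by \cite{EP}, so their $N$-coinvariants vanish.
\end{enumerate}

Suppose $\Theta$ is a finitely generated lattice with $\bar\Theta$ of finite length in $\CC$. Then $\Hom_G(\Theta,J_\pi)$ is divisible. Its Tate module $\VV_\pi(\Theta)$ is free over $\OO$, of rank equal to the multiplicity of $\pi$ in $\bar\Theta$. Define $\VV(\Theta)$ in the same way using $J$. In the situation of Theorem \ref{ThmA}, (L1) and (B1) show that $\VV(\Theta)$ is a lattice in $V_{k,a}$, and that $\VV_\one(\Theta)$, $\VV_\St(\Theta)$ and $\VV_{\pi'}(\Theta)$ have rank $d-1$.

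Finally, choose $g_1,\dots,g_d\in\ker\omega$ such that the values $b_j=b(g_j)$ are coordinates on $\HH$, and hence on $\HH_A:=\Q_p^\times\otimes A$. For $p=2$ they generate the maximal pro-$2$ quotient of $G_2$, and we put
\begin{equation}\label{comm}
c_1=g_2g_3-g_3g_2,\qquad c_2=g_3g_1-g_1g_3,\qquad c_3=g_1g_2-g_2g_1 .
\end{equation}

\section{Lattices on the Galois side}

Let $V$ be an irreducible two-dimensional representation of $G_p$ over $\bar\Q_p$ with $\bar V^{ss}$ trivial. Its image is a pro-$p$ group. A stable lattice has non-split reduction if and only if it is generated, as a Galois module, by one vector $y$. The class of the reduction is then obtained by reducing the function
\begin{equation}\label{wedge}
g\longmapsto y\wedge gy,
\end{equation}
scaled to be integral with non-zero reduction.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Take a stable lattice with a basis $y_1,y_2$ such that $\bar y_1$ spans a stable line. For a small rational $\varepsilon>0$, the vectors $y_1,p^\varepsilon y_2$ span a stable lattice with split reduction.

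If $\chi_1\chi_2^{-1}\neq1,\omega$, there is only one non-split extension, and it occurs by Ribet's lemma. The remaining case is $\chi_1=\chi_2$ with $p$ odd, and we twist so that $\chi_1=1$. The maximal pro-$p$ quotient of $G_p$ has two generators $g,g'$. By irreducibility, the binary quadratic forms $y\wedge gy$ and $y\wedge g'y$ have no common zero. They therefore define a surjective map $\mathbb P^1\to\mathbb P^1$, and every class occurs by \eqref{wedge}.
\end{proof}

\begin{lemma}\label{conic}
Let $p=2$, let $V$ be as above, and put $q_V(x)=\det\big(\sum x_jc_j\mid V\big)$. Then $q_V\neq0$, and $\bar\rho_b$ is a reduction of $V$ if and only if $\bar q_V(b_1,b_2,b_3)=0$.
\end{lemma}
\begin{proof}
For $y\neq0$, the point $x(y)=(y\wedge g_1y:y\wedge g_2y:y\wedge g_3y)$ of $\mathbb P^2$ is defined, by irreducibility. Let $x\in\mathbb P^2$, say with $x_3=1$. Then $\sum x_jc_j$ is the commutator of $g_1-x_1g_3$ and $g_2-x_2g_3$. Two $2\times2$ matrices have a singular commutator exactly when they have a common eigenvector. Here $y$ is a common eigenvector exactly when $x(y)=x$. So the zero set of $q_V$ is the image of $\mathbb P^1$ under $y\mapsto x(y)$. In particular $q_V\neq0$. The zero set of $q_V$ reduces onto that of $\bar q_V$, and we conclude by \eqref{wedge}.
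\end{proof}

The next lemma shows that $\bar q_V$ is insensitive to terms of higher order.

\begin{lemma}\label{order}
Let $R$ be a complete discrete valuation ring with uniformiser $\varpi$ and algebraically closed residue field, and let $\Lambda$ be an order in $M_2(R[1/\varpi])$. Let $C(\Lambda)$ be the two-sided ideal generated by the commutators $xy-yx$. Let $n(\Lambda)\subset R$ be the ideal generated by their determinants.
\begin{enumerate}
\item We have $\det C(\Lambda)\subset n(\Lambda)$.
\item Suppose $\Lambda$ is local with maximal ideal $\mm$. For $c\in C(\Lambda)$ and $c'\in\mm C(\Lambda)+C(\Lambda)\mm$, we have $\det(c+c')\equiv\det c\bmod\varpi n(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the valuation of the discriminant. If $\Lambda$ is not local, it contains a non-trivial idempotent. In a suitable basis we then have
\[
\Lambda=\begin{pmatrix}R&R\\\varpi^iR&R\end{pmatrix},\qquad C(\Lambda)=\begin{pmatrix}\varpi^iR&R\\\varpi^iR&\varpi^iR\end{pmatrix}.
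\]
The commutator of $\begin{psmallmatrix}1&0\\0&0\end{psmallmatrix}$ and $\begin{psmallmatrix}0&1\\\varpi^i&0\end{psmallmatrix}$ has determinant $\varpi^i$, which proves (1).

Now let $\Lambda$ be local. Elements of $\mm$ have trace and determinant in $\varpi R$. Hence every element of the three-dimensional space $\bar\mm=\mm/\varpi\Lambda$ has square zero.

Suppose first that $\bar x\bar y\neq0$ for some $x,y\in\mm$. Then $1,x,y,xy$ is a basis of $\Lambda$. The commutator $z=xy-yx$ satisfies $zx=(\operatorname{tr}x-x)z$ and $zy=(\operatorname{tr}y-y)z$. So $C(\Lambda)=\Lambda z$ and $\mm C(\Lambda)+C(\Lambda)\mm=\mm z$. Both claims follow, because $\det:\Lambda\to R/\varpi$ factors through $\Lambda/\mm$.

Suppose finally that $\bar\mm^2=0$. For $x,y\in\mm$ write $xy=\varpi z$ with $z\in\Lambda$. If $z$ were a unit, then $\mm x\subset\varpi\Lambda$ would give $\mm\subset\Lambda yz^{-1}$, and $\bar\mm$ would have dimension at most one. So $z\in\mm$, and $\Lambda'=\varpi^{-1}\mm$ is an order, with $\Lambda=R+\varpi\Lambda'$. Therefore
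\[
n(\Lambda)=\varpi^4n(\Lambda'),\quad C(\Lambda)\subset\varpi^2C(\Lambda'),\quad \mm C(\Lambda)+C(\Lambda)\mm\subset\varpi^3C(\Lambda').
\]
Both claims now follow from (1) for $\Lambda'$, since $\det$ is a quadratic form.
\end{proof}

\section{Injective envelopes}

Let $U$ be the injective envelope of the trivial character among locally finite representations of the diagonal torus with central character $\zeta$. Its endomorphism ring is the completed group algebra of the pro-$p$ completion of $\Q_p^\times$. For $p\geq5$ the sequence in the next lemma appears in \cite[\S10]{P13}; the block for $p=3$ is studied in \cite{Do}. We give a proof for all $p$.

\begin{lemma}\label{resolution}
There is an exact sequence
\begin{equation}\label{iota}
0\to\Ind U\to J_\one\xrightarrow{\ \iota\ }J_{\pi'}\to0 .
\end{equation}
We have $\Ord J_\one=U$, and the connecting map $\Ord J_{\pi'}\to U^\dagger$ is an isomorphism. A map $f:\pi\to J_{\pi'}$ in $\CC$ lifts to $J_\one$ if and only if $\Ord f=0$. The lift is unique if $\pi$ is injective.
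\end{lemma}
\begin{proof}
We work over $\Z_p$. By adjunction the socle of $\Ind U$ is $\one$, so $\Ind U$ embeds in $J_\one$. Let $J'$ be the quotient. By adjunction again, $\Ord J_\one$ is injective with socle the trivial character, so it equals $U$. As $(J_\one)_N=0$, the long exact sequence shows that $\Ord J_\one\to\Ord J'$ is zero and that $\Ord J'\cong U^\dagger$.

Consider a map $f:\pi\to J'$. If it lifts, then $\Ord f=0$. Conversely, suppose $\Ord f=0$, and form the pullback $0\to\Ind U\to\tilde\pi\to\pi\to0$. Its connecting map is zero, so $U\to\tilde\pi_N$ is injective. This injection splits, and adjunction gives a retraction $\tilde\pi\to\Ind U$. Hence $f$ lifts. Two lifts differ by an element of $\Hom(\pi_N,U)$, which is zero for injective $\pi$.

It remains to show that $J'\cong J_{\pi'}$. For irreducible $\pi$, any map $\pi\to J_\one$ lands in $\Ind U$. So $\Hom(\pi,J')$ injects into $\Hom(\Ord\pi,U^\dagger)$, and the socle of $J'$ is $\pi'$. Thus $J'\subset J_{\pi'}$, and both have ordinary part $U^\dagger$. Since $J'_N=0$, we get $\Ord(J_{\pi'}/J')=0$. Any irreducible subobject of $J_{\pi'}/J'$ is therefore a character $\xi$, and it suffices to prove that $\Ext^1(\xi,J')=0$.

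The modules $U$, $J_\one$ and $J'$ are divisible, so we may pass to their $p$-torsion. Then $\Ext^1(\xi,J')$ injects into
\[
H^2(G/Z,\ \xi^{-1}\otimes\Ind U[p])=H^2(B/Z,U'),\qquad U':=\xi^{-1}\otimes U[p].
\]
The group $B/Z$ is the HNN extension of $B_0=\Z_p\rtimes\Z_p^\times$ along its isomorphism with $B_1=p\Z_p\rtimes\Z_p^\times$. This gives an exact sequence
\[
H^1(B_0,U')\to H^1(B_1,U')\to H^2(B/Z,U')\to H^2(B_0,U'),
\]
whose first map is the difference of restriction and an isomorphism. As $U'$ is injective over $\Z_p^\times$, we have $H^2(B_0,U')=0$ and $H^1(B_i,U')\subset\Hom(p^i\Z_p,U')$. Since $pU'=0$, restriction is zero. Hence $H^2(B/Z,U')=0$.
\end{proof}

In particular, endomorphisms $\phi$ of $J_{\pi'}$ correspond bijectively to endomorphisms $\tilde\phi$ of $J_\one$, by the rule $\iota\tilde\phi=\phi\iota$. This is an isomorphism of rings.

For $p=2$, let $C\subset\EE$ be the two-sided ideal generated by commutators. For odd $p$, let $C=\Hom(J_\St,J_{\pi'})\subset\EE$, and let $c_j\in C$ be the corresponding matrix entry of $g_j$. Let $\mathfrak a\subset\EE$ be the ideal generated by $\varpi$ and by the radical of the $\Z_p$-form of $\EE$. Put $C'=C\cap(\mathfrak aC+C\mathfrak a)$. We define $c:\HH_A\to C/C'$ by
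\[
c(b)=\begin{cases}b_1c_1+b_2c_2+b_3c_3&\text{if }p=2,\\ b_2c_1-b_1c_2&\text{if $p$ is odd.}\end{cases}
\]

\begin{lemma}\label{C}
The map $\tau\mapsto\iota\tau$ is a bijection $\Hom(J_\St,J_\one)\to C$, and the map $c$ is surjective.
\end{lemma}
\begin{proof}
For the first claim, by Lemma \ref{resolution} we must show that $C$ is the set of maps $J_\St\to J_{\pi'}$ killed by $\Ord$.

Let $p=2$. The map $\EE\to\End(U^\dagger)$ is surjective, since an endomorphism of $\Ind U$ extends to $J_\one$. By (B1), $\EE/C$ is a quotient of the completed group algebra of the maximal abelian pro-$2$ quotient of $G_2$. This algebra is isomorphic to $\End(U^\dagger)$. A surjective endomorphism of a noetherian ring is injective, so $\EE/C=\End(U^\dagger)$, as required. By (B1) the elements \eqref{comm} generate the ideal $C$, so $c$ is surjective.

Let $p$ be odd. Then $\Ord J_\St$ and $U^\dagger$ have no common constituent, which proves the first claim. If $c_1,c_2$ did not generate $C$ as a bimodule over $\End J_{\pi'}$ and $\End J_\St$, there would be a non-zero bimodule map $C\to\F$ killing both. It would define a non-split two-dimensional $\EE$-module, which is an extension of $1$ by $\omega$ whose class vanishes on $g_1,g_2$. This module would split over $G_p$, contradicting (B1).
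\end{proof}

\begin{prop}\label{galois}
In the situation of Theorem \ref{ThmA}, let $\Theta$ be a finitely generated lattice defined over $E_0$. There are a non-zero form $Q_V$ of degree $d-1$ on $\HH$, defined over the residue field of $E_0$, and a constant $\gamma'\in E_0^\times$, with the following properties.
\begin{enumerate}
\item $\bar\rho_b$ is a reduction of $V_{k,a}$ if and only if $Q_V(b)=0$.
\item For every $E$, and every $x\in C$ with class $c(b)$ in $C/C'$,
\[
\det\big(x:\VV_\St(\Theta)\to\VV_{\pi'}(\Theta)\big)\equiv\gamma'Q_V(b)\bmod\gamma'\varpi\OO .
\]
\end{enumerate}
\end{prop}
\begin{proof}
For $p=2$, take $Q_V=\bar q_V$, so that (1) is Lemma \ref{conic}. Apply Lemma \ref{order} to the order generated by the Galois action, over the completed maximal unramified extension of $E_0$. Every element of $C(\Lambda)$ is congruent to some $\sum x_jc_j$ modulo $\mm C(\Lambda)+C(\Lambda)\mm$. Hence the coefficients of $q_V$ generate $n(\Lambda)$. The congruence of Lemma \ref{order}(2) concerns a quadratic form, so it persists under extension of scalars. This gives (2).

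For odd $p$, let $y$ generate the line $\VV_\St(\Theta)$. By irreducibility $Cy\neq0$; let $y'$ generate it. We choose both over $E_0$. The lattice $\EE y=\OO y\oplus\OO y'$ has non-split reduction $\bar\rho_{b_V}$, where $c_jy\equiv b_V(g_j)y'\bmod\varpi$. Any lattice whose reduction is a non-split extension of $1$ by $\omega$ is generated by a multiple of $y$, so $b_V$ is the only class that occurs. Since $C'y\subset\varpi\OO y'$, we can take $Q_V(b)=b_2b_V(g_1)-b_1b_V(g_2)$.
\end{proof}

\section{The test representations}

Let $s=\diag(p,1)$, $K'=sKs^{-1}$ and $I=K\cap K'$. The group $G^0=\{g\in G:\det g\in\Z_p^\times\}$ is the amalgam $K*_IK'$.

For odd $p$, we multiply $Y$ by the square root of a non-square unit in the definition of $u$ and $w$. This rescaling commutes with $H_t$, so it does not change $D$. For every $p$ there is then a cyclic subgroup $\Omega\subset K$ of order $p^2-1$ that has $u$ and $w$ as eigenvectors, with characters $\theta$ and $\theta^p$, where $\theta$ is faithful. We have $K=\Omega I$, and $\Omega\cap I$ is the central subgroup $Z_0$ of order $p-1$. Put $\eta_i=\theta^{i(p-1)}$. After our twist, $W_i$ is the $\eta_i$-eigenspace of $W$. We write $e_i$ also for the idempotent of $\eta_i$, and $e_i'=se_is^{-1}$ for its conjugate.

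Restriction to $I$ identifies both smooth inductions
\[
\Ind_\Omega^K(\eta_1\otimes E/\OO)\quad\text{and}\quad\Ind_{s\Omega s^{-1}}^{K'}(\eta_2\otimes E/\OO)
\]
with the space of locally constant functions $I/Z_0\to E/\OO$. For $t\in\OO^d$, put
\[
h=\sum_jt_j\diag(q_j/p,1)\in\OO[I].
\]
The matrices in this formal sum lie in a pro-$p$ group, and $\sum t_j=1$. So left translation by $h$ is an $I$-automorphism of the space of functions. We glue the two inductions along it, and obtain a smooth representation $M_t$ of $G^0$.

The restrictions of $M_t$ to $K$, $K'$ and $I$ are injective. On modules $L$ with trivial $Z_0$-action they represent the functors $(e_1L)^\vee$, $(e_2'L)^\vee$ and $L^\vee$, and the two restriction maps are dual to $e_1h$ and $e_2'$. The Mayer--Vietoris sequence shows that $\Hom_{G^0}(\pi,M_t)$ and $\Ext^1_{G^0}(\pi,M_t)$ are dual to the cokernel and the kernel of
\begin{equation}\label{MV}
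\pi\xrightarrow{(e_1h,\ e_2')}e_1\pi\oplus e_2'\pi,
\end{equation}
and that the higher Ext groups vanish. We call $\pi$ \emph{acyclic} if \eqref{MV} is bijective.

\begin{prop}\label{length}
Let $a\in\OO$, with $a\neq0$ if $p$ is odd, and suppose that $\Pi_{k,a}$ has a lattice. Then $D$ is a polynomial. There are a finitely generated lattice $\Theta$ and a constant $\gamma\in E^\times$, both compatible with enlarging $E$, such that for all $t\in\OO^d$
\[
\operatorname{length}\Hom_{G^0}(\Theta,M_t)=\operatorname{length}\OO/\gamma D(t)\OO .
\]
\end{prop}
\begin{proof}
Let $o,o'$ be the vertices of the tree fixed by $K,K'$. The space $\ind_{KZ}^GW$ is a sum of copies of $W$ indexed by the vertices. We trivialise these copies $G^0$-equivariantly, sending $[1,y]$ to $y$ and $[s,y]$ to $sy$. Write $y_x$ for $y\in W$ placed at the vertex $x$. By the formula for $T$, the relations defining $\Pi_{k,a}$ are the $G^0$-translates of
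\[
a\,y_o=p^r\sum_{x\sim o}y_x,\qquad a\,y_{o'}=\sum_{x\sim o'}y_x .
\]
Let $Y_0$ be the sum of the copies of $W$ at $o$ and its neighbours, modulo the first relation. Define $Y_0'$ in the same way at $o'$. Let $Y_1$ be the sum of the copies at $o$ and $o'$; it injects into $Y_0$ and $Y_0'$. Then
\[
0\to\ind_I^{G^0}Y_1\to\ind_K^{G^0}Y_0\oplus\ind_{K'}^{G^0}Y_0'\to\Pi_{k,a}\to0
\]
is exact, and the three spaces embed in $\Pi_{k,a}$.

As in \cite{Vi}, intersect them with a lattice to get $L_0,L_0',L_1$, and let $\Theta$ be the cokernel of the corresponding map of integral inductions. Since $L_1$ is saturated in $L_0$ and $L_0'$, this map stays injective over $\F$. So $\Theta$ is torsion-free, and it is the $G^0$-span of $L_0+L_0'$ in $\Pi_{k,a}$. The normaliser of $I$ permutes $L_0$ and $L_0'$. Hence $\Theta$ is $G$-stable, and it is a finitely generated lattice.

By this presentation, $\Hom_{G^0}(\Theta,M_t)$ is dual to the cokernel of
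\begin{equation}\label{square}
L_1\xrightarrow{(e_1h,\ e_2')}e_1L_0\oplus e_2'L_0' .
\end{equation}
We compute its determinant over $E$, up to a non-zero factor independent of $t$.

The group $\Omega/Z_0$ permutes the neighbours of $o$ simply transitively. So the map $(y,y')\mapsto y_o+e_1(y'_{o'})$ identifies $e_1Y_0$ with the quotient of $W_1\oplus W$ by the vectors $(az,-(p+1)p^rz)$, $z\in W_1$. Similarly $e_2'Y_0'$ is the quotient of $W\oplus sW_2$ by the vectors $(-(p+1)z',az')$, $z'\in sW_2$. Thus \eqref{square} is a square matrix. Up to a constant, its determinant is that of
\[
(y,y',z,z')\mapsto\big(e_1hy+az,\ \ hy'-(p+1)p^rz,\ \ y-(p+1)z',\ \ e_2'y'+az'\big),
\]
which is a polynomial in $t$. Eliminating $y$ and $y'$, we get
\[
\pm\det(h\mid W)\cdot\det\left(\begin{pmatrix}a&(p+1)e_1h\\(p+1)p^re_2'h^{-1}&a\end{pmatrix}\ \middle|\ W_1\oplus sW_2\right).
\]
Since $hs=H_t$ on $W$, this is a non-zero constant times $a^{\dim W_2-\dim W_1}D(t)$. For $p=2$ the two dimensions are equal, so $a=0$ is allowed.
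\end{proof}

\begin{remark}\label{exceptional}
The case $a^2=4p^{k-1}$ of (L1) is excluded in \cite{BB}. It follows by the deformation argument of \cite{P09}, which we recall. By \cite[Thm.~VI.6.50]{Co} and \cite{CDP}, the irreducible Banach representation attached to $V_{k,a}$ contains $\Pi_{k,a}$. So we can form $\Theta$ as above. For $a\neq0$, the $K$-module $Y_0$ is independent of $a$, and the map $Y_1\to Y_0$ varies continuously with $a$. The same $L_0$ and $L_1$ therefore define a lattice in $\Pi_{k,a'}$ for $a'$ near $a$, with the same reduction. Hence $\bar\Theta$ has finite length, and Colmez's functor takes it to a reduction of $V_{k,a'}$. The completion of $\Pi_{k,a}$ for $\Theta$ surjects onto the Banach representation of $V_{k,a}$. Comparing dimensions, we see that Colmez's functor takes it to $V_{k,a}$, and (L1) follows.
\end{remark}

\begin{proof}[Proof of Proposition \ref{PropC}]
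Repeat the construction with $\eta_0\oplus\eta_1$ in place of both $\eta_1$ and $\eta_2$. Glue along the scalar matrix $h=\begin{psmallmatrix}z&1\\z-1&1\end{psmallmatrix}$, $z\in\OO$, whose inverse is $\begin{psmallmatrix}1&-1\\1-z&z\end{psmallmatrix}$. Call the result $M(z)$. The same computation shows that the analogue of \eqref{square} has determinant $\gamma S(z)\in\OO[z]$, for a constant $\gamma\neq0$. So $\gamma S(z)$ is a non-unit exactly when $\Hom_{G^0}(\bar\Theta,M(z))\neq0$.

The case $r=0$ of the computation, over $\F$, shows that $\pi(0,\lambda,1)$ is acyclic if $\lambda^2\neq\bar z$, and has a non-zero map to $M(z)$ otherwise. For $\pi=\one$, the map \eqref{MV} becomes $(y_0,y_1)\mapsto(zy_0+y_1,y_0)$. So $\one$ is acyclic, and $\St$ behaves like $\pi(0,1,1)$.

If all constituents of $\bar\Theta$ are acyclic, so is $\bar\Theta$. Otherwise, take the topmost non-acyclic constituent in a composition series. Its non-zero map to $M(z)$ extends to the corresponding quotient of $\bar\Theta$. The proposition now follows from (L1).
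\end{proof}

We return to $M_t$.

\begin{lemma}\label{tau}
There is a map $\tau_t:J_\St\to J_\one$ whose kernel $R_t$ represents the functor $\Hom_{G^0}(-,M_t)$ on $\CC$. Moreover $\Hom_{G^0}(\pi(0,1,1),M_t)=0$.
\end{lemma}
\begin{proof}
For a Serre weight $\sigma$ trivial on $Z_0$ we have
\[
\Hom_{G^0}(\ind_{KZ}^G\sigma,M_t)=(e_1\sigma\oplus e_2\sigma)^\vee,
\]
with no higher Ext groups. The operator $T$ exchanges the two summands. So if $e_1\sigma=0$, then $T$ acts by zero and $\ind_{KZ}^G\sigma/(T-1)$ is acyclic. This applies to the trivial weight. It also applies to $\Sym^{p-3}\otimes\det$, whose characters are $\eta_2,\dots,\eta_{p-1}$. Hence $\pi(0,1,1)$ is acyclic, and so is $\pi(p-3,1,\omega)$ for odd $p$. For $p=3$, the character $\omega\circ\det$ restricts to $\eta_2$, so it is acyclic by \eqref{MV}. Thus $\pi'$ is acyclic for every odd $p$.

By \eqref{MV}, $\Hom(\one,M_t)=0$ and $\Ext^1(\one,M_t)=\F$. As $\pi(0,1,1)$ is acyclic, we get $\Hom(\St,M_t)=\F$ and $\Ext^1(\St,M_t)=0$.

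Let $R_t$ be the largest subrepresentation of the coinduction of $M_t$ to $G$ that lies in $\CC$. It represents the functor, and $\Ext^1_\CC(\pi,R_t)$ injects into $\Ext^1_{G^0}(\pi,M_t)$. So $R_t$ has socle $\St$ and embeds in $J_\St$. The socle of $J_\St/R_t$ is at most one copy of $\one$, so this quotient embeds in $J_\one$.
\end{proof}

If $\bar\Theta$ has finite length and lies in $\CC$, then Proposition \ref{length} and Lemma \ref{tau} give
\begin{equation}\label{twoways}
v(\gamma D(t))=v\Big(\det\big(\tau_t:\VV_\St(\Theta)\to\VV_\one(\Theta)\big)\Big)
\end{equation}
whenever the two modules have the same rank, as they do in the cases below. Both sides may be infinite. We put $x_t=\iota\tau_t\in C$.

\section{The Kummer class}

We begin with a computation in three ordinary cases. Put $h_n=\sum_jt_j(q_j/p)^n$, so that $H_t$ has eigenvalues $p^nh_n$.

\begin{lemma}\label{small}
Let $m=0$. Let $(r,\nu)=(p-1,1)$ if $p$ is odd, and let $(r,\nu)$ be $(1,1)$ or $(2,3)$ if $p=2$. For $t\in\OO^d$, the equation $D_{r+2,a}(t)=0$ determines $a^2$, and
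\[
a^2\kappa^rh_r\equiv1\bmod p^{\nu+1}.
\]
\end{lemma}
\begin{proof}
Let $p$ be odd, and take $u,w=X\pm Y$. Then $W_1=\langle u^{p-1}\rangle$ and $W_2=\langle u^{p-2}w\rangle$. Modulo $p^2$, the operators $H_t$ and $p^rH_t^{-1}$ agree with $\diag(p,1)$ and $h_r^{-1}\diag(1,p)$. In the basis $u,w$ these two diagonal matrices become
\[
\frac12\begin{pmatrix}p+1&\pm(p-1)\\\pm(p-1)&p+1\end{pmatrix}.
\]
Reading off the two relevant coefficients, we find
\[
a^2h_r\equiv4^{1-p}(p+1)^{2p-2}(1-p)^3\equiv4^{1-p}(1-5p)\equiv\kappa^{1-p}\bmod p^2 .
\]

Let $p=2$. Then $W_1$ and $W_2$ are spanned by $u^r$ and $w^r$, in some order. In the basis $u,w$, the off-diagonal entries of $\diag(q,1)$ are $(q-1)/(1-\zeta_3^{\pm1})$. Hence
\[
a^2=9\Big(\frac23\Big)^r\Big(\sum_n\binom rn(-2)^nh_n\Big)\Big(\sum_n\binom rn(-2)^{-n}h_n^{-1}\Big).
\]
Here $h_0=1$, $h_1=1-2t_1+4t_2$ and $h_2=1+24t_2$. For $r=1$ we get $a^2h_1=-3(1-2h_1)^2\equiv1\bmod4$. For $r=2$ we get
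\[
a^2h_2=(1-4h_1+4h_2)(1+4h_2-4h_2/h_1)\equiv(1+8t_1)(1-8t_1)\equiv1\bmod16.\qedhere
\]
\end{proof}

\begin{prop}\label{calibration}
For every $\zeta$ and every $t\in\OO^d$, after enlarging $E$, the class of $x_t$ in $C/C'$ is a unit multiple of $c(\beta(t))$.
\end{prop}
\begin{proof}
By Lemma \ref{C} the class is $c(b)$ for some $b\in\HH_A$.

\smallskip\noindent\emph{Step 1: $b$ is non-zero modulo the maximal ideal of $A$.}
Otherwise $\tau_t$ would be a sum of maps $J_\St\to J_\one$, each composed with a non-invertible endomorphism of its source or its target. The spaces $\Hom(\pi(0,1,1),J_\St)$ and $\Hom(\pi(0,1,1),J_\one)$ are lines, and such endomorphisms kill them. So $\pi(0,1,1)$ would have a non-zero map to $R_t$, contradicting Lemma \ref{tau}.

\smallskip\noindent\emph{Step 2: up to a unit, the same $b$ serves for every $\zeta$.}
The subcategory of $\CC$ killed by $\varpi$ does not depend on $\zeta$, and neither does the functor $\check{\mathbf V}$ on it. Its injective envelopes are the $J_\pi[\varpi]$. We have
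\[
\Hom(J_{\pi_1},J_{\pi_2})/\varpi=\Hom(J_{\pi_1}[\varpi],J_{\pi_2}[\varpi]),
\]
and \eqref{iota} stays exact on $\varpi$-torsion. So $C/C'$, the map $c$ and the object $R_t[\varpi]$ are independent of $\zeta$. The kernel $R_t[\varpi]$ determines $\tau_t$ modulo $\varpi$ up to automorphisms of its source and target. These automorphisms multiply the class of $x_t$ by a unit.

\smallskip\noindent\emph{Step 3: a linear form killing $x_t$.}
Take $(r,\nu)$ as in Lemma \ref{small}, and $\zeta=\epsilon^r$. Choose a root $a$ of $D_{r+2,a}(t)=0$ with $\bar a=1$, and write $a=\alpha+p^{r+1}/\alpha$ with $\alpha$ a unit. Then $\alpha^2\equiv a^2\bmod p^{\nu+1}$. In particular $\alpha^2\equiv1\bmod p$, so $\alpha\equiv1\bmod\varpi$, because $v(\varpi)\leq1/2$. Put
\[
\chi_1=\mu_{\alpha^{-1}},\qquad\chi_2=\mu_\alpha\epsilon^{r+1},\qquad\delta=\chi_2\chi_1^{-1}\epsilon^{-1}=\mu_{\alpha^2}\epsilon^r .
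\]
Let $\Theta$ be the lattice of Proposition \ref{length} in $\Pi_{r+2,a}$. By (L2) its completion is a lattice in $\Ind(\chi_1\otimes\chi_2\epsilon^{-1})$. So $\VV_\St(\Theta)$ and $\VV_\one(\Theta)$ have rank one.

Define $\ell:C\to\OO$ by letting $\ell(\iota\tau)$ be the scalar by which $\tau$ maps the first line to the second. By \eqref{twoways}, $\ell(x_t)=0$. Also $\ell\neq0$, since Lemma \ref{small} shows that $D_{r+2,a}$ does not vanish identically. We rescale $\ell$ to be surjective.

For $\phi\in\End J_{\pi'}$ and $\phi'\in\End J_\St$ we claim that
\begin{equation}\label{equiv}
\ell(\phi x\phi')=\chi_2(\phi)\,\ell(x)\,\chi_1(\phi'),
\end{equation}
where $\chi_1,\chi_2$ are viewed as characters of $\EE$ through (B1). For $\phi'$ this is clear. For $\phi$, note that $\tilde\phi$ acts on $\VV_\one(\Theta)$ as it does on the $(\chi_1\otimes\chi_2\epsilon^{-1})$-eigenspace of $U=\Ord J_\one$. By naturality of the connecting isomorphism, this is the action of $\phi$ on the $(\chi_2\otimes\chi_1\epsilon^{-1})$-eigenspace of $\Ord J_{\pi'}$. By adjunction and (B1), that action is $\chi_2(\phi)$.

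\smallskip\noindent\emph{Step 4: Tate duality.}
Since $\chi_1\equiv1$ and $\chi_2\equiv\omega$ modulo $\varpi$, the map $\ell$ induces a surjection $\bar\ell:C/C'\to A$. Put $\ell_j=\bar\ell(c_j)$. One of the $\ell_j$ is a unit, and $b\in\ker(\bar\ell\circ c)$.

For odd $p$, let $f(g)$ be the value of $\ell$ on the matrix entry of $g$ in $C$. For $p=2$, let $f(g)=\ell(gg_j-g_jg)$, for $j=1,2,3$. In each case \eqref{equiv} gives
\[
f(gg')=f(g)\chi_1(g')+\chi_2(g)f(g').
\]
So $f/\chi_1$ is a cocycle with values in $\OO(\epsilon\delta)$. For odd $p$ its reduction in $\HH_A$ has coordinates $(\ell_1,\ell_2)$. For $p=2$ the three reductions are
\[
(0,-\ell_3,\ell_2),\qquad(\ell_3,0,-\ell_1),\qquad(-\ell_2,\ell_1,0).
\]
In both cases these vectors span $\ker(\bar\ell\circ c)$. Hence $b$ lifts to $H^1(G_p,\OO(\epsilon\delta))$.

We have $\delta\equiv1\bmod p^\nu$. Let $\psi:\Q_p^\times\to A$ be the homomorphism $(\delta-1)/p^\nu\bmod\varpi$. The cocycle $(1-\delta^{-1})/p^\nu$ defines a torsion class in $H^1(G_p,\OO(\delta^{-1}))$ which reduces to $\psi$. Since $H^2(G_p,\OO(\epsilon))=\OO$ is torsion-free, the cup product of this class with the lift of $b$ is zero. By local class field theory, this means that $\psi(b)=0$.

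On the other hand, Lemma \ref{small} gives
\[
\sum_jt_j\,\delta(\kappa q_j)=\alpha^2\kappa^rh_r\equiv1\bmod p^{\nu+1},
\]
so $\psi(\beta(t))=0$ as well.

For odd $p$, $\psi(1+p)$ is a unit. For $p=2$, Step 2 lets us use both $r=1$ and $r=2$, and the two maps $\psi$ take the values $(1,0)$ and $(0,1)$ on $(-1,5)$. In either case the common kernel is a free direct summand of $\HH_A$ of rank one. It contains $\beta(t)$ and $b$, and each of them generates it, by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
For odd $p$ the hypothesis forces $a\neq0$, because $\bar V_{k,0}^{ss}$ is irreducible or scalar on inertia. Take $\Theta$ as in Proposition \ref{length}, over $E_0$. By Propositions \ref{galois} and \ref{calibration}, for every $t$ with entries in $\bar\Z_p$,
\[
\gamma'^{-1}\det\big(x_t\mid\VV_\St(\Theta)\big)\equiv(\text{unit})\cdot Q_V(\beta(t))\bmod\varpi .
\]
The polynomial $Q_V\circ\beta$ is non-zero. So $\iota:\VV_\one(\Theta)\to\VV_{\pi'}(\Theta)$ has non-zero determinant, and this determinant does not depend on $t$. By \eqref{twoways}, there is a constant $\gamma''\in E_0^\times$ such that
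\begin{equation}\label{final}
\gamma''D(t)\equiv(\text{unit})\cdot Q_V(\beta(t))\bmod\varpi
\end{equation}
for all such $t$, where the unit may depend on $t$. Taking $t$ with general reduction, we see that $\gamma''D$ is integral with non-zero reduction, which we may take to be $\bar D$.

Now put $t=t'+\varpi^{1/n}t''$ in \eqref{final}. Here $t'$ and $t''$ are unramified over $E_0$, the direction $t''$ is general, and $n$ is large. Comparing valuations shows that $\bar D$ and $Q_V\circ\beta$ vanish to the same order at $\bar t'$. This holds at every point over $\bar\F_p$, so the two polynomials are proportional.

A homogeneous form of given degree is determined by its restriction to the affine hyperplane parametrised by $\beta$. This proves (1), with $Q$ proportional to $Q_V$. Part (2) is then Proposition \ref{galois}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is immediate, and so is (b) when $\bar V^{ss}_{k,a}$ is trivial. If $p=2$ and $\bar V_{k,a}^{ss}$ is not trivial, the constituents of $\bar\Theta$ have the form $\pi(0,\lambda,1)$. They are acyclic for every $M_t$, since $e_1$ and $e_2$ both kill the trivial weight. So $\gamma D(t)$ is always a unit, and $\bar D$ is constant.
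\end{proof}

\section{Numerical examples}

These examples are not used in the proofs.

\subsection*{The case $p=2$, $k=4$}
Here
\[
S(z)=a^4-(141z-28)a^2+196(3z+1)^2 .
\]
So $\bar S$ is $z$, $z^2+\overline{(a/2)}^2z+1$ or $(z+1)^2$, according as $v(a)<1$, $v(a)=1$ or $v(a)>1$. The first two cases agree with \cite[Theorems 1.1 and 1.3]{BV}. The computation in Lemma \ref{small} shows that $\bar D$ is constant. Hence for $v(a)>1$ the non-split reductions are exactly the peu ramifi\'ee extensions.

\subsection*{The case $p=2$, $k=6$}
The space $W_1$ has dimension two. The operator $144\,e_1H_te_2H_t^{-1}$ on it has one unit eigenvalue, and the other is congruent to $36+32t_2$ modulo $64$. By \cite{BV}, at slope $1$ the semisimplified reduction is trivial exactly when $v(a^2-4)>2$. Writing $b=x_0[2]+x_1[-1]+x_2[5]$, we obtain the following table.

\begin{center}
\renewcommand{\arraystretch}{1.5}
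\begin{tabular}{|c|c|c|}
\hline
$a$ & $Q$ & Classes of non-split reductions\\ \hline
$2<v(a^2-4)<5$ & $x_0^2$ & the peu ramifi\'ee line\\ \hline
$v(a^2-4)\geq5$ & $x_0\big(x_2+\overline{(a^2-36)/32}\;x_0\big)$ & that line and one other\\ \hline
\end{tabular}
\end{center}

The newform $\eta(z)^6\eta(3z)^6$ of weight $6$ and level $3$ has $a_2=-6$, so $Q=x_0x_2$ and the class $[-2]$ occurs. This can be confirmed globally. The form is Steinberg at $3$, so the decomposition group at $3$ has a stable line. A vector on that line generates a lattice whose class is unramified outside $6$ and trivial at $3$. The only such class is $[-2]$.

\subsection*{The case $p=3$, $k=12$}
Take $m=1$ and $t=(0,1)$, so that $\beta(t)=[3]$. The operator $16\cdot3^{10}\,e_1H_te_2H_t^{-1}$ on $W_1$ has three eigenvalues: zero, one of valuation $1$, and one congruent to $81$ modulo $3^6$. Ramanujan's form $\Delta$ has $a_3=252$, and $252^2\equiv81\bmod3^6$. This is consistent with the fact that its non-split reductions, being unramified outside $3$, have class $[3]$.

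\begin{thebibliography}{LTXZ}

\bibitem[Be]{Be} L. Berger, \emph{Repr\'esentations modulaires de $\GL_2(\Q_p)$ et repr\'esentations galoisiennes de dimension $2$}, Ast\'erisque 330 (2010).

\bibitem[BB]{BB} L. Berger and C. Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Q_p)$}, Ast\'erisque 330 (2010).

\bibitem[BGR]{BGR} S. Bhattacharya, E. Ghate and S. Rozensztajn, \emph{Reductions of Galois representations of slope $1$}, J. Algebra 508 (2018).

\bibitem[BGV]{BGV} S. Bhattacharya, E. Ghate and R. Vangala, \emph{Reductions of crystalline representations of fractional slope $<p-1$}, arXiv:2607.00930.

\bibitem[BV]{BV} S. Bhattacharya and A. Venugopal, \emph{Behaviour of certain crystalline representations modulo $2$}, arXiv:2605.03424.

\bibitem[Br]{Br} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$, II}, J. Inst. Math. Jussieu 2 (2003).

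\bibitem[BE]{BE} C. Breuil and M. Emerton, \emph{Repr\'esentations $p$-adiques ordinaires de $\GL_2(\Q_p)$ et compatibilit\'e local-global}, Ast\'erisque 331 (2010).

\bibitem[BP]{BP} C. Breuil and V. Pa\v{s}k\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. 216 (2012).

\bibitem[BG]{BG} K. Buzzard and T. Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations}, IMRN (2009); part II, Bull. London Math. Soc. 45 (2013).

\bibitem[Co]{Co} P. Colmez, \emph{Repr\'esentations de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).

\bibitem[CDP]{CDP} P. Colmez, G. Dospinescu and V. Pa\v{s}k\=unas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$}, Camb. J. Math. 2 (2014).

\bibitem[Do]{Do} C. J. Dowd, \emph{The $3$-adic Steinberg block and a categorical $3$-adic local Langlands correspondence for $\GL_2(\Q_3)$}, arXiv:2610.25055.

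\bibitem[Em]{Em} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups, I and II}, Ast\'erisque 331 (2010).

\bibitem[EP]{EP} M. Emerton and V. Pa\v{s}k\=unas, \emph{On the effaceability of certain $\delta$-functors}, Ast\'erisque 331 (2010).

\bibitem[GM]{GM} E. Ghate and S. Majumder, \emph{Reductions of Galois representations of slope $2$}, arXiv:2610.19293.

\bibitem[LTXZ]{LTXZ} R. Liu, N. X. Truong, L. Xiao and B. Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem[OW]{OW} A. Ophir and A. Weiss, \emph{On Ribet's lemma for $\GL_2$ modulo prime powers}, arXiv:2111.01559.

\bibitem[P09]{P09} V. Pa\v{s}k\=unas, \emph{On some crystalline representations of $\GL_2(\Q_p)$}, Algebra Number Theory 3 (2009).

\bibitem[P13]{P13} V. Pa\v{s}k\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES 118 (2013).

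\bibitem[PT]{PT} V. Pa\v{s}k\=unas and S.-N. Tung, \emph{Finiteness properties of the category of mod $p$ representations of $\GL_2(\Q_p)$}, Forum Math. Sigma 9 (2021).

\bibitem[Ri]{Ri} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).

\bibitem[Ro]{Ro} S. Rozensztajn, \emph{An algorithm for computing the reduction of $2$-dimensional crystalline representations of $\mathrm{Gal}(\bar\Q_p/\Q_p)$}, Int. J. Number Theory 14 (2018).

\bibitem[Se]{Se} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\bar\Q/\Q)$}, Duke Math. J. 54 (1987).

\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{A criterion for integral structures and coefficient systems on the tree of $\mathrm{PGL}(2,F)$}, Pure Appl. Math. Q. 4 (2008).

\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

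\end{thebibliography}

\end{document}
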